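\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\scrT}{\mathscr{T}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
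\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\EG}{EG}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title[Higher Cluster Tilting Theory of Hereditary Type]{Mutation and Derived Equivalence in Higher Cluster Tilting Theory of Hereditary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $(d+1)$-cluster tilting objects in Hom-finite triangulated orbit categories of derived categories of representation-infinite hereditary algebras. We prove that any two of them are connected by mutations, for every $d$ and for every autoequivalence defining the orbit category. Consequently, their connective DG-endomorphism algebras are derived equivalent. This proves Iyama's derived equivalence conjecture for Gorenstein rings whose singularity categories are of this form. It also proves the Hanihara--Iyama liftability conjecture for derived preprojective algebras of graded quivers, with loops and oriented cycles allowed. The main tool is a descent for exceptional sequences which are invariant under a root of the Auslander--Reiten translation.
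\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a $(d+1)$-cluster tilting object in an algebraic triangulated category $\calT$, and let $\Gamma_M$ be its connective DG-endomorphism algebra. Mochizuki \cite{Moc} identifies the ideal quotient $\calT/[\add M]$ with the category of finitely presented $d$-extended modules over $\tau^{>-d}\Gamma_M$. We ask how these algebras depend on the choice of $M$.

There are several conjectures on this question. Iyama conjectured that the endomorphism rings of two $(d+1)$-cluster tilting modules are derived equivalent, and proved it for $d=1$ \cite[\S 5.3]{Iya}. For commutative Gorenstein isolated singularities of dimension $d+2$, this is a case of Van den Bergh's non-commutative Bondal--Orlov conjecture \cite{VdB,IW}. Hanihara and Iyama conjectured that every cluster tilting object in an Amiot--Guo cluster category lifts to a silting object \cite{HI}.

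For the usual higher cluster category $\Db(\md H)/\tau^{-1}[d]$ of a hereditary algebra $H$, mutation is known to be transitive \cite{BMRRT,Hub,BT}, and rigid objects can be completed \cite{ZZ,Wra}. However, Hanihara's Morita theorem \cite{Han22} shows that Calabi--Yau categories of hereditary type have the more general form
$$\Db(\md H)/\tau^{-1/d}[1],$$
where $\tau^{-1/d}$ is a root of the inverse Auslander--Reiten translation. In these categories, the quiver of $\Gamma_M$ may have loops and $2$-cycles, and an almost complete cluster tilting object may have infinitely many complements. For singularity categories of this form, Hanihara proved that the number of summands of a cluster tilting object is constant, as evidence for the non-commutative Bondal--Orlov conjecture \cite{Han23}.

We prove transitivity of mutation for an arbitrary autoequivalence. If $\calT$ has a Serre functor $S$, we put $\Phi:=S^{-1}[d+1]$. A mutation replaces one $\Phi$-orbit of indecomposable summands, which is a single summand when $\calT$ is $(d+1)$-Calabi--Yau.

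\begin{theorem}[$=$ Theorem~\ref{thm:orbit} $+$ Corollary~\ref{cor:derived}]
Let $H$ be a finite-dimensional hereditary algebra all of whose blocks are representation-infinite. Let $\calT=\Db(\md H)/F$ be a Hom-finite triangulated orbit category which has a $(d+1)$-cluster tilting object. Then any two basic $(d+1)$-cluster tilting objects $M$ and $N$ are connected by a finite sequence of mutations, and $\Gamma_M$ and $\Gamma_N$ are derived equivalent for every DG-enhancement of $\calT$. Moreover, every $\Phi$-stable $(d+1)$-rigid object is a direct summand of a $(d+1)$-cluster tilting object.
\end{theorem}

Our first application concerns Calabi--Yau DG-algebras with zero potential. The case of one vertex and one loop was obtained in \cite{HI}.

\begin{theorem}[$=$ Theorem~\ref{thm:quiver}]
Let $\Pi$ be the derived $(d+2)$-preprojective algebra of a finite graded quiver. Assume that $\Pi$ is connective and that $H^0(\Pi)$ is finite-dimensional. Then every basic $(d+1)$-cluster tilting object of $\per\Pi/\pvd\Pi$ is obtained from $\Pi$ by mutations and lifts to a silting object of $\per\Pi$.
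\end{theorem}

Our second application concerns singularities. It applies, for instance, to the Segre products of dimension $4$ and $5$ studied in \cite{Han23}.

\begin{cor}[$=$ Corollary~\ref{cor:nccr}]
Let $R$ be a complete Gorenstein local isolated singularity of dimension $d+2$ whose singularity category is an orbit category as above. Then all non-commutative crepant resolutions of $R$ given by Cohen--Macaulay generators are derived equivalent.
\end{cor}

We do not settle these conjectures outside hereditary type. We also do not treat general orbit categories of Dynkin type, for which we refer to \cite{BHH}.

The proof is an induction on the rank of $H$, as in \cite{BMRRT,Hub}. The difficulty is that all mutations must respect $F$, while a root of $\tau$ preserves neither the module category nor the dimensions of modules. We attach to a cluster tilting object a periodic exceptional sequence, which we call a helix. We then show that the transposition argument of Crawley-Boevey and Ringel \cite{CB,Rin} can be carried out without breaking the periodicity. For the relation between exceptional sequences and the usual higher cluster categories, see \cite{BRT}.

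\section{Preliminaries}

We fix a field $k$ and an integer $d\geq1$, and we denote the $k$-dual by $D$. Categories and functors are $k$-linear. Subcategories are full and closed under finite direct sums and direct summands. We identify isomorphic objects, and we put $\Hom^*(X,Y):=\bigoplus_{i\in\bbZ}\Hom(X,Y[i])$.

\subsection{Cluster tilting subcategories and reductions}

In this subsection, $\calD$ is a Hom-finite Krull--Schmidt triangulated category with a Serre functor $S$. For $\Phi=S^{-1}[d+1]$, Serre duality reads
\begin{equation}\label{eq:serre}
\Hom(X,Y[i])\cong D\Hom(\Phi Y,X[d+1-i]).
\end{equation}

\begin{definition}
A subcategory $\calX$ is \emph{rigid} if $\Hom(\calX,\calX[i])=0$ for $1\leq i\leq d$. It is \emph{cluster tilting} if it is functorially finite and
$$\calX=\{Y\mid \Hom(\calX,Y[i])=0\ (1\leq i\leq d)\}=\{Y\mid \Hom(Y,\calX[i])=0\ (1\leq i\leq d)\}.$$
Thus, we omit the prefix ``$(d+1)$-''. An object $M$ is rigid or cluster tilting if $\add M$ is so.
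\end{definition}

\begin{remark}\label{rem:half}
By \eqref{eq:serre}, cluster tilting subcategories are $\Phi$-stable. The same formula shows that $\add\{\Phi^mT\mid m\in\bbZ\}$ is rigid as soon as $\Hom(T,\Phi^mT[i])=0$ for $m\geq0$ and $1\leq i\leq d$.
\end{remark}

\begin{fact}[{\cite[Theorem~3.1 and \S 4]{IY}}]\label{fact:IY}
A cluster tilting subcategory generates $\calD$ as a triangulated category. Let $\calX$ be a functorially finite $\Phi$-stable rigid subcategory, and put
$$\calZ:=\{Y\mid\Hom(\calX,Y[i])=0\ (1\leq i\leq d)\},\qquad \calD_\calX:=\calZ/[\calX].$$
\begin{enumerate}
\item The category $\calD_\calX$ is triangulated. The object $Y\sh{1}$ is the cone of a left $\calX$-approximation of $Y$, and $Y\sh{-1}$ is the cocone of a right $\calX$-approximation. The triangles are induced by the triangles of $\calD$ whose three terms lie in $\calZ$.
\item We have $\Hom_{\calD_\calX}(Y,Y'\sh{i})\cong\Hom_\calD(Y,Y'[i])$ for $1\leq i\leq d$. The Serre functor of $\calD_\calX$ is $\Phi^{-1}\sh{d+1}$.
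\item The cluster tilting subcategories of $\calD_\calX$ are exactly the images of the cluster tilting subcategories of $\calD$ containing $\calX$.
\end{enumerate}
\end{fact}

\begin{remark}\label{rem:reduction}
It follows from (1) and (2) that reductions can be performed in stages: for two such subcategories $\calX\subset\calX'$, we have $(\calD_\calX)_{\calX'}=\calD_{\calX'}$. A triangle autoequivalence preserving $\calX$ induces a triangle autoequivalence of $\calD_\calX$. If $\calD$ is the stable category of a Frobenius category, then the preimage of $\calZ$ is a Frobenius category with stable category $\calD_\calX$. Hence reductions of algebraic categories are algebraic.
\end{remark}

\subsection{Hereditary algebras}\label{ssec:hereditary}

From now on, $H$ is a finite-dimensional hereditary algebra with $n$ simple modules, and $\calD:=\Db(\md H)$. We have $\Phi=\tau^{-1}[d]$. The indecomposable objects of
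\begin{equation}\label{eq:domain}
\md H,\quad (\md H)[1],\quad\dots,\quad(\md H)[d-1],\quad(\add H)[d]
\end{equation}
form a set of representatives of the $\Phi$-orbits. For the standard $t$-structure, $\tau$ preserves $\calD^{\geq0}$ and $\tau^{-1}$ preserves $\calD^{\leq0}$.

An indecomposable object $E$ is \emph{exceptional} if $\Hom(E,E[1])=0$. A sequence $(E_1,\dots,E_r)$ of exceptional objects is an \emph{exceptional sequence} if $\Hom^*(E_j,E_i)=0$ for $i<j$.

\begin{fact}[{\cite{HR,CB,Rin,GL,Ker}}]\label{fact:hereditary}
The following statements hold.
\begin{enumerate}
\item If $X$ and $Y$ are indecomposable modules with $\Ext^1(Y,X)=0$, then every non-zero morphism $X\to Y$ is injective or surjective. If $\Ext^1(T,T)=0$, then there is no cycle of non-zero non-isomorphisms between indecomposable summands of $T$.
\item An exceptional module is determined by its class in $K_0(\calD)$, and its endomorphism ring is a division ring.
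\item Let $(E_1,\dots,E_r)$ be an exceptional sequence of modules. Then $\calW:=\thick(E_1,\dots,E_r)\cap\md H$ is equivalent to the module category of a hereditary algebra with $r$ simple modules, and the classes $[E_i]$ form a basis of $K_0(\calW)$. If $r=n$, then $\calW=\md H$. If $\Hom(E_i,E_j)=0$ for all $i\neq j$, then the $E_i$ are the simple objects of $\calW$.
\item Let $E$ be a non-projective exceptional module. Then $E^\perp:=\{Y\in\md H\mid\Hom^*(E,Y)=0\}$ has a projective generator $C$ such that $E\oplus C$ is a tilting module. The algebra $\End(C)$ is hereditary with $n-1$ simple modules, and $E^\perp\simeq\md\End(C)$.
\end{enumerate}
\end{fact}

Assume that $H$ is connected. We recall the shape of $\calD$ from \cite{Hap}. Let $\calP$ be the set of objects $\tau^mP$, where $m\in\bbZ$ and $P$ is indecomposable projective. It is a translation quiver with $n$ free $\tau$-orbits. A \emph{slice} is a convex subset of $\calP$ which meets each $\tau$-orbit exactly once. After replacing $H$ by a derived equivalent hereditary algebra, we may assume that a given slice consists of the indecomposable projective modules.

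If $H$ is representation-finite, then $\calP=\ind\calD$. Otherwise, let $\calR$ be the set of indecomposable regular modules, and put $\calA:=\calP\cup\calR$. These sets do not depend on the choice of a slice in $\calP$. Every indecomposable object is uniquely of the form $X[j]$ with $X\in\calA$, and
\begin{equation}\label{eq:A}
\Hom(\calA,\calA[j])=0\quad(j\neq0,1),\qquad\Hom(\calP,\calR[1])=0.
\end{equation}
Every finite subset of $\calA$ is sent into $\md H$ by a power of $\tau^{-1}$. A triangle autoequivalence $g$ permutes the components $\calP[j]$, since these are the only Auslander--Reiten components with finitely many $\tau$-orbits. We define $\deg g$ by $g\calP=\calP[\deg g]$. Then we also have $g\calR=\calR[\deg g]$, because $\Hom(\calP,X[j])\neq0$ holds for $X\in\calR$ exactly when $j=0$.

\subsection{Reductions of hereditary derived categories}

The following proposition is familiar for the usual higher cluster categories; compare \cite{ZZ,Wra,BT}. We need it as a triangle equivalence of derived categories, so we include a proof.

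\begin{proposition}\label{prop:reduction}
Let $\calX\subset\calD$ be a $\Phi$-stable rigid subcategory. Then $\ind\calX$ has $r\leq n$ orbits under $\Phi$, the subcategory $\calX$ is functorially finite, and $\calD_\calX\simeq\Db(\md H')$ for a hereditary algebra $H'$ with $n-r$ simple modules. In particular, $\calX$ is cluster tilting if and only if $r=n$.
\end{proposition}
\begin{proof}
A given object has non-zero morphisms to or from only finitely many objects of a $\Phi$-orbit. Hence finitely many orbits span a functorially finite subcategory. By Remark~\ref{rem:reduction}, it is enough to treat the case $\calX=\add\{\Phi^mE\mid m\in\bbZ\}$, where $E$ is exceptional.

If $E$ belongs to a semisimple block, then $\calD_\calX$ is the product of the other blocks. Otherwise, after a shift and a change of slice, we may assume that $E$ is a non-projective module. Take $C$ as in Fact~\ref{fact:hereditary}(4). We show that $C$ is a tilting object of $\calD_\calX$ with endomorphism ring $\End_H(C)$. The assertion then follows from Keller's theorem \cite{Kel94}, since $\calD_\calX$ is algebraic and Krull--Schmidt.

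\emph{Step 1.} Put $T:=E\oplus C$. We claim that $\add\{\Phi^mT\mid m\in\bbZ\}$ is cluster tilting. It is rigid by Remark~\ref{rem:half}. Let $Y$ be an indecomposable object in \eqref{eq:domain} with $\Hom(T,Y[i])=0=\Hom(Y,T[i])$ for $1\leq i\leq d$. If $Y$ is not a module, then $\Hom^*(Y,T)=0$, which is impossible. If $Y$ is a module, then $\Ext^1(T,Y)=0=\Ext^1(Y,T)$ gives $Y\in\add T$. This proves the claim.

\emph{Step 2.} Let $Y$ be either $C$ or an object of $\calZ\cap\calD^{\geq1}$. Then $\Hom(\Phi^mE,Y)=0$ for $m\geq0$, while $\Phi^mE\in\calD^{\geq1}$ for $m<0$. Thus, the minimal right $\calX$-approximation of $Y$ has its source in $\calD^{\geq1}$, and $Y\sh{-1}\in\calD^{\geq1}$. Since $\Hom(C,\calD^{\geq1})=0$, we obtain
$$\End_{\calD_\calX}(C)=\End_H(C),\qquad\Hom_{\calD_\calX}(C,C\sh{i})=0\quad(i<0).$$
For $1\leq i\leq d$, the vanishing follows from rigidity. For $i>d$, we have
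$$\Hom_{\calD_\calX}(C,C\sh{i})\cong D\Hom_{\calD_\calX}(C,(\Phi^{-1}C)\sh{d+1-i})=0,$$
because $\Phi^{-1}C\in\calZ\cap\calD^{\geq1}$.

\emph{Step 3.} It remains to show that $C$ generates $\calD_\calX$. Take a triangle $C\to E'\to Y\to C[1]$ whose first morphism is a minimal left $(\add E)$-approximation, and put $I:=\tau Y$. Then $\Hom^*(Y,E)=0$ and $\Hom(E,Y[1])=0$. By Serre duality, we have $\Hom^*(E,I)=0$ and
$$\Hom(W,I[j])\cong D\Hom(Y,W[1-j])\cong D\Hom(C,W[-j])\qquad(W\in E^\perp).$$
Hence $I$ is a module, and it is an injective cogenerator of $E^\perp$.

We claim that $I[-j]\in\calZ$ for $1\leq j\leq d$. Consider $\Hom(\Phi^mE,I[i-j])$ with $1\leq i\leq d$. It vanishes for $m=0$. For $m\neq0$, it vanishes for degree reasons unless $(m,i,j)=(-1,1,d)$, and in that case it equals $\Hom(E,Y[1])=0$. This proves the claim.

In particular, $Y=\Phi(I[-d])$ lies in $\calZ$. Thus, we have $Y\cong C\sh{1}$ and $I[-d]\cong(I[-1])\sh{1-d}$ in $\calD_\calX$. A projective resolution of $I$ and an injective resolution of $C$ in $E^\perp$ give triangles
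$$I[-1]\to C_1\to C_0\to I,\qquad I^0[-1]\to I^1[-1]\to C\to I^0,$$
where $C_0,C_1\in\add C$ and $I^0,I^1\in\add I$. Their first three terms lie in $\calZ$. Therefore, in $\calD_\calX$ we have
$$\thick C=\thick(I[-1])=\thick(I[-d])=\thick(\Phi^{-1}C).$$
So $\thick C$ is $\Phi$-stable. By Step 1 and Fact~\ref{fact:IY}, it equals $\calD_\calX$.
\end{proof}

\begin{cor}\label{cor:levels}
Let $H$ be connected and representation-infinite, and let $\calU\subset\calD$ be cluster tilting. Put $\calU_j:=\{X\in\calA\mid X[j]\in\calU\}$. Then the following statements hold.
\begin{enumerate}
\item $|\calU_0|+\dots+|\calU_{d-1}|=n$.
\item $\Hom^*(\calU_{j'},\calU_j)=0$ for $0\leq j<j'<d$.
\item $\Hom(\calU_j,\calU_j[1])=0$, and $\calU_j$ contains no cycle of non-zero non-isomorphisms.
\end{enumerate}
In particular, the objects of $\calU_0,\dots,\calU_{d-1}$ can be ordered into an exceptional sequence of length $n$.
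\end{cor}
\begin{proof}
Since $\deg\Phi=d$, (1) follows from Proposition~\ref{prop:reduction}. For (2), apply rigidity with $i=j'-j$ and $i=j'-j+1$, and use \eqref{eq:A}. Statement (3) follows from rigidity and Fact~\ref{fact:hereditary}(1).
\end{proof}

\section{Main results}

\subsection{Symmetries and the standard component}\label{ssec:standard}

We say that a group $G$ \emph{acts} on $\calD$ if each $g\in G$ is assigned a triangle autoequivalence, in such a way that we obtain a group action on the isomorphism classes of objects.

\begin{definition}
A \emph{symmetry} of $\calD$ consists of a group $G$ acting on $\calD$, an element $\zeta\in G$ acting on objects as $\Phi$, and a homomorphism $\delta\colon G\to\bbZ$ with $\delta(\zeta)=d$, such that $K:=\ker\delta$ has finite orbits on exceptional objects. For $g\in G$, we put $\bar g:=g[-\delta(g)]$.
\end{definition}

Let $\calU$ be a $G$-stable cluster tilting subcategory, let $O\subset\ind\calU$ be a $G$-orbit, and put $\calX:=\add(\ind\calU\setminus O)$. Applying $\sh{1}$ in $\calD_\calX$, we obtain a $G$-stable cluster tilting subcategory $\add(\calX\cup O\sh{1})$ of $\calD$. We call it the \emph{mutation} of $\calU$ at $O$. The \emph{exchange graph} $\EG(\calD,G)$ has the $G$-stable cluster tilting subcategories as vertices and the mutations as unoriented edges.

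\begin{theorem}\label{thm:connected}
For every finite-dimensional hereditary algebra $H$ and every symmetry $G$ of $\calD=\Db(\md H)$, the graph $\EG(\calD,G)$ is non-empty and connected.
\end{theorem}

The proof is by induction on $n$, and it occupies this subsection and the next one. The case $n=0$ is trivial. Let $\calX\neq0$ be a $G$-stable rigid subcategory. By Fact~\ref{fact:IY}(2), the exceptional objects of $\calD_\calX$ come from exceptional objects of $\calD$, and $(G,\zeta,\delta)$ is a symmetry of $\calD_\calX$. By Remark~\ref{rem:reduction}, mutations in $\calD_\calX$ are mutations in $\calD$. Hence Proposition~\ref{prop:reduction} and the induction hypothesis give the following statement.
\begin{enumerate}
\item[(Ind)] Every non-zero $G$-stable rigid subcategory is contained in a vertex of $\EG(\calD,G)$, and all vertices containing it lie in one connected component.
\end{enumerate}

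Suppose that $H$ is not connected. If $G$ is not transitive on the blocks of $\calD$, then $\EG(\calD,G)$ is a Cartesian product of exchange graphs of smaller rank. If $G$ is transitive, then $\EG(\calD,G)$ is the exchange graph of one block with respect to its stabilizer. So we assume that $H$ is connected.

Each $\bar g$ preserves $\calP$. This is clear if $H$ is representation-finite. Otherwise, $\deg$ vanishes on $K$, since $K$ has finite orbits on exceptional objects. As $g^d\zeta^{-\delta(g)}\in K$, we get $\deg g=\delta(g)$. Thus, $\bar g$ preserves both $\calP$ and $\calR$.

The next lemma provides slices adapted to the symmetry. For a root of $\tau$, such slices appear in \cite{Han22}.

\begin{lemma}\label{lem:rho}
There exists a function $\rho\colon\calP\to\mathbb{R}$ satisfying the following conditions.
\begin{enumerate}
\item $\rho(x)<\rho(y)$ for every arrow $x\to y$, and $\rho(\tau^{-1}x)=\rho(x)+1$.
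\item $\rho(\bar gx)=\rho(x)+\delta(g)/d$ for every $g\in G$.
\item If $d\rho(x)-d\rho(y)\in\bbZ$, then $y=\bar gx$ for some $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose values in $[0,1)$ on a slice, increasing along arrows. They extend to a function satisfying (1). The functions satisfying (1) form a convex set, on which $G$ acts by $(\rho\cdot g)(x):=\rho(\bar gx)-\delta(g)/d$. The element $\zeta$ acts trivially. A subgroup of finite index in $K$ fixes a slice pointwise, so it also acts trivially. Hence all orbits are finite, and averaging gives (2). There are finitely many orbits of vertices and of arrows in $\calP$ under the functors $\bar g$. We obtain (3) by adding a small generic constant on each orbit of vertices.
\end{proof}

For $t\in\mathbb{R}$, we put
$$s_t(x):=\lfloor d\rho(x)+t\rfloor,\qquad\calV_t:=\add\{x[s_t(x)]\mid x\in\calP\}.$$

\begin{proposition}\label{prop:standard}
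Each $\calV_t$ is a vertex of $\EG(\calD,G)$. All these vertices lie in one component $\calK$, and $\calK$ is stable under $[1]$.
\end{proposition}
\begin{proof}
We have $s_t(\bar gx)=s_t(x)+\delta(g)$, so $\calV_t$ is $G$-stable. By Lemma~\ref{lem:rho}(1), the set $\Sigma:=\{x\mid0\leq s_t(x)<d\}$ is a slice. We may assume that it consists of the indecomposable projective modules. Then $\calV_t$ is spanned by the $\Phi$-orbits of the summands of $T:=\bigoplus_{x\in\Sigma}x[s_t(x)]$. These $n$ orbits are distinct by \eqref{eq:domain}.

If $x,y\in\Sigma$ and $\Hom(x,y)\neq0$, then $s_t(x)\leq s_t(y)$. Hence $\Hom(T,T[i])=0$ for $i>0$. For $m,i\geq1$, we have $\Phi^mT[i]\in\calD^{\leq-d-1}$, so that $\Hom(T,\Phi^mT[i])=0$. By Remark~\ref{rem:half} and Proposition~\ref{prop:reduction}, $\calV_t$ is cluster tilting.

The function $s_t$ changes only at a discrete set of values of $t$. At such a value, it increases by one on exactly one orbit in $\calP$, by Lemma~\ref{lem:rho}(3). If $\calP$ has at least two orbits, then the subcategories before and after the change share a $G$-orbit, and (Ind) applies. If $\calP$ has only one orbit, then $\calV_t$ is replaced by $\calV_t[1]$, which is its mutation at its only $G$-orbit. Thus, all $\calV_t$ lie in one component. The last assertion follows from $\calV_{t+1}=\calV_t[1]$.
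\end{proof}

\begin{definition}
An exceptional object is \emph{reachable} if it belongs to some vertex of $\calK$.
\end{definition}

\begin{remark}\label{rem:reachable}
We will use the following consequences of Proposition~\ref{prop:standard} and (Ind).
\begin{enumerate}
\item Reachability is invariant under $G$ and $[\pm1]$. Every $x\in\calP$ is reachable, since $x\in\calV_{-d\rho(x)}$.
\item A vertex of $\EG(\calD,G)$ which contains a reachable object lies in $\calK$.
\item If $\add(GX\cup GY)$ is rigid and $X$ is reachable, then $Y$ is reachable.
\end{enumerate}
In particular, (1) and (2) prove Theorem~\ref{thm:connected} when $H$ is representation-finite.
\end{remark}

\subsection{Helices and descent}

We continue the proof of Theorem~\ref{thm:connected}, with $H$ connected and representation-infinite. We choose $H$ so that its indecomposable projective modules form the slice $\rho^{-1}([0,1))$. Then
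\begin{equation}\label{eq:modules}
\ind(\md H)=\{x\in\calP\mid\rho(x)\geq0\}\ \cup\ \calR\ \cup\ \{x[1]\mid x\in\calP,\ \rho(x)<0\}.
\end{equation}
In particular, $K$ preserves $\md H$. Write $\delta(G)=e\bbZ$ with $e>0$, and put $a:=d/e$. Fix $f\in G$ with $\delta(f)=e$, and put $\varphi:=\bar f$.

\begin{definition}
A \emph{packet} is a $K$-orbit $B\subset\calA$ of exceptional objects such that $\Hom^*(X,Y)=0$ for distinct $X,Y\in B$. A \emph{helix} of period $l\geq1$ is a sequence $\bbB=(B_i)_{i\in\bbZ}$ of packets satisfying the following conditions.
\begin{enumerate}
\item $B_{i+l}=\varphi B_i$ for all $i$.
\item $\Hom^*(B_j,B_i)=0$ for $1\leq i<j\leq al$.
\item $|B_1|+\dots+|B_{al}|=n$.
\end{enumerate}
The elements of the $B_i$ are the \emph{members} of $\bbB$. We call $\bbB$ \emph{regular} if all its members lie in $\calR$.
\end{definition}

\begin{remark}\label{rem:replace}
Since $f^a\zeta^{-1}\in K$, we have $B_{i+al}=\tau^{-1}B_i$. By Serre duality, condition (2) for $B_1,\dots,B_{al}$ implies the same condition for $B_2,\dots,B_{al+1}$. Hence
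\begin{equation}\label{eq:window}
\Hom^*(B_j,B_i)=0\qquad(0<j-i<al),
\end{equation}
and we may translate the indices of a helix.

Assume that $l\geq2$. Let $C$ and $C'$ be packets with $\Hom^*(C',C)=0$ and $\thick(C\cup C')=\thick(B_1\cup B_2)$. Replacing $(B_{1+ml},B_{2+ml})$ by $(\varphi^mC,\varphi^mC')$ for all $m$, we obtain another helix. We say that it is obtained by \emph{replacing} $(B_1,B_2)$ with $(C,C')$.
\end{remark}

\begin{lemma}\label{lem:helix}
For every vertex $\calU$ of $\EG(\calD,G)$, there is a helix whose members are shifts of objects of $\calU$.
\end{lemma}
\begin{proof}
We use the notation of Corollary~\ref{cor:levels}. The group $K$ acts on the finite set $\calU_j$ and preserves the partial order generated by non-zero morphisms. Hence its orbits are antichains, and therefore packets. They can be ordered so that there are no non-zero morphisms from a later orbit to an earlier one. List the orbits in $\calU_0,\dots,\calU_{e-1}$ in this way as $B_1,\dots,B_l$, and put $B_{i+l}:=\varphi B_i$. Since $\varphi\calU_j=\calU_{j+e}$, Corollary~\ref{cor:levels} shows that this is a helix.
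\end{proof}

By Remark~\ref{rem:reachable}, it remains to show that all members of all helices are reachable. A helix need not come from a cluster tilting subcategory, but the following lemma is sufficient for our purpose.

\begin{lemma}\label{lem:compatible}
Let $\bbB$ be a helix, and let $p<q<p+l$. If $\Hom(B_p,B_q[1])=0$, then $\add(GB_p\cup GB_q)$ is rigid.
\end{lemma}
\begin{proof}
Put $B:=B_p\cup B_q$, so that $\Hom(B,B[1])=0$. We have $GB=\bigcup_m(\varphi^mB)[me]$. So we need to show that
$$\Hom(B,(\varphi^mB)[me+i])=0\qquad(m\in\bbZ,\ 1\leq i\leq d).$$
By \eqref{eq:A}, we may assume that $me+i\in\{0,1\}$, which forces $-a\leq m\leq0$. For $-a<m<0$, the vanishing follows from \eqref{eq:window}. For $m=0$, we have $i=1$, and the space is $\Hom(B,B[1])=0$. For $m=-a$, we have $i=d$, and the space is $\Hom(B,\tau B)\cong D\Hom(B,B[1])=0$.
\end{proof}

\begin{cor}\label{cor:transjective}
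If a helix is not regular, then all its members are reachable.
\end{cor}
\begin{proof}
The members in $\calP$ are reachable. If $B_q\subset\calR$, then there exists $B_p\subset\calP$ with $p<q<p+l$. We have $\Hom(B_p,B_q[1])=0$ by \eqref{eq:A}. Now apply Lemma~\ref{lem:compatible} and Remark~\ref{rem:reachable}(3).
\end{proof}

In a helix, two packets whose indices are congruent modulo $l$ can never be moved towards each other. The following lemma shows that, for a regular helix, we never need to do so.

\begin{lemma}\label{lem:self}
Let $X\in\calR$ and $g\in G$ with $\delta(g)>0$. If $\Hom^*(\bar gX,X)=0$, then $\Hom(X,\bar gX)=0$.
\end{lemma}
\begin{proof}
Suppose that $u\colon X\to\bar gX$ is non-zero. It is not an isomorphism, and it is injective or surjective by Fact~\ref{fact:hereditary}(1).

Assume that $u$ is injective. Its cokernel $Z\neq0$ has no preprojective summand. By \eqref{eq:modules} and Lemma~\ref{lem:rho}(2), the object $\bar g^{-m}Z$ is a module for all $m\geq0$. So we have exact sequences of modules
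$$0\to\bar g^{-m}X\to\bar g^{-m+1}X\to\bar g^{-m}Z\to0.$$
Thus, the dimensions of the modules $\bar g^{-m}X$ form an infinite strictly decreasing sequence, a contradiction.

Assume that $u$ is surjective. Its kernel $Z\neq0$ has no preinjective summand, so $\bar g^mZ$ is a module for all $m\geq0$. Then the dimensions of the modules $\bar g^mX$ strictly decrease, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:adjacent}
Let $\bbB$ be a regular helix. Then $l\geq2$, and there exists a helix with the same period and the same members such that $\Hom(B_1,B_2)\neq0$.
\end{proposition}
\begin{proof}
The packets $B_1,\dots,B_{al}$ give an exceptional sequence of $n$ regular modules. It does not consist of the simple modules, since some simple module is projective. By Fact~\ref{fact:hereditary}(3), there exist $i,j$ with $0<j-i<al$ and $\Hom(B_i,B_j)\neq0$. Among all helices with the same period and members, and all such pairs $(i,j)$, we choose one for which $j-i$ is minimal. By Lemma~\ref{lem:self} and \eqref{eq:window}, we have $i\not\equiv j\pmod l$. In particular, $l\geq2$.

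Suppose that $j-i\geq2$. Take a non-zero morphism $u\colon X\to Y$ with $X\in B_i$ and $Y\in B_j$. It is injective or surjective.

If $u$ is injective, then $\Ext^1(X,B_{i+1})$ is a quotient of $\Ext^1(Y,B_{i+1})=0$. Since $B_i$ is a $K$-orbit, we get $\Ext^1(B_i,B_{i+1})=0$. We also have $\Hom(B_i,B_{i+1})=0$ by minimality. So we can replace $(B_i,B_{i+1})$ with $(B_{i+1},B_i)$. This moves $X$ to the position $i+1$. If $j\not\equiv i+1\pmod l$, then $Y$ stays at the position $j$. Otherwise, $j\geq i+1+l\geq i+3$, and $Y$ moves to the position $j-1$. In both cases, the distance becomes smaller and remains positive. This contradicts minimality.

If $u$ is surjective, then $\Ext^1(B_{j-1},Y)$ is a quotient of $\Ext^1(B_{j-1},X)=0$. We obtain the same contradiction by interchanging $B_{j-1}$ and $B_j$. Hence $j=i+1$, and we translate the indices.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
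Let $\bbB$ be a regular helix with $l\geq2$ and $\Hom(B_1,B_2)\neq0$, and put $\calW:=\thick(B_1\cup B_2)\cap\md H$.
\begin{enumerate}
\item The simple objects of $\calW$ form two $K$-orbits $O_1$ and $O_2$. The objects of $O_1$ are projective in $\calW$, and those of $O_2$ are injective in $\calW$.
\item If the objects of $O_1\cup O_2$ are reachable, then so are those of $B_1\cup B_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Fact~\ref{fact:hereditary}(3), $\calW$ is the module category of a hereditary algebra. It is not semisimple, since $\Hom(B_1,B_2)\neq0$. The group $K$ acts on $\calW$ and permutes two bases of $K_0(\calW)$, given by $B_1\cup B_2$ and by the simple objects. In both cases, the number of orbits is the rank of $K_0(\calW)^K$. So there are two orbits of simple objects. The quiver of $\calW$ is finite and acyclic. Hence there is no arrow inside an orbit, and all arrows between the two orbits have the same direction. This proves (1).

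(2) Let $B$ be $B_1$ or $B_2$. We first show that the objects of $B$ are preprojective or preinjective in $\calW$. Let $(-,-)$ be the symmetrized Euler form of $\calW$, and put $v:=\sum_{X\in B}[X]$. Since $B$ is a packet, we have $(v,v)>0$. We write elements of $K_0(\calW)^K$ as $w_1\varepsilon_1+w_2\varepsilon_2$, where $\varepsilon_i:=\sum_{S\in O_i}[S]$. Let $\sigma_i$ be the product of the commuting simple reflections at the objects of $O_i$. It acts on $K_0(\calW)^K$ and changes only the $i$-th coordinate. The Coxeter transformation of $\calW$ is $(\sigma_1\sigma_2)^{\pm1}$.

Suppose that the objects of $B$ are regular in $\calW$. Then $v_m:=(\sigma_1\sigma_2)^mv$ has non-negative coordinates for all $m\in\bbZ$. So does $\sigma_2v_m$, because it shares its first coordinate with $v_m$ and its second coordinate with $v_{m+1}$. Thus, the orbit of $v$ under $\langle\sigma_1,\sigma_2\rangle$ consists of non-negative vectors. Take $w$ in this orbit with $w_1+w_2$ minimal. Then $(w,[S])\leq0$ for every simple object $S$ of $\calW$. Hence $(v,v)=(w,w)\leq0$, a contradiction.

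Assume that $B$ is preprojective in $\calW$; the other case is dual. Let $C_0:=O_1$, let $C_1$ be the set of projective covers in $\calW$ of the objects of $O_2$, and put $C_{j+2}:=\tau_\calW^{-1}C_j$ as long as this is non-zero. Each $C_j$ is a $K$-orbit, and $B=C_m$ for some $m$. For $j<m$, the set $C_j\cup C_{j+1}$ is a slice in each block of $\calW$, and all its arrows go from $C_j$ to $C_{j+1}$. Thus, its direct sum is a tilting object of $\calW$, and its only non-zero morphisms between distinct summands go from $C_j$ to $C_{j+1}$.

After shifting preinjective $H$-modules into $\calA$, we may therefore replace $(B_1,B_2)$ with $(C_j,C_{j+1})$. If the resulting helix is not regular, then $C_{j+1}$ is reachable by Corollary~\ref{cor:transjective}. If it is regular, then $\add(GC_j\cup GC_{j+1})$ is rigid by Lemma~\ref{lem:compatible}, so the reachability of $C_j$ implies that of $C_{j+1}$. Since $C_0$ is reachable, so is $B$.
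\end{proof}

\begin{proposition}\label{prop:descent}
Every member of a helix is reachable.
\end{proposition}
\begin{proof}
For $X\in\calR$, we define its \emph{height} by
$$h(X):=\min_{g\in G}\dim_k\bar gX.$$
This function is constant on packets and invariant under $\varphi$. For a regular helix $\bbB$, we put $h(\bbB):=h(B_1)+\dots+h(B_l)$.

Suppose that the assertion fails. By Corollary~\ref{cor:transjective}, every helix with a non-reachable member is regular. Let $E$ be a non-reachable member of a helix with $h(E)$ minimal. Then let $\bbB$ be a helix containing $E$ with $h(\bbB)$ minimal. The interchanges in the proof of Proposition~\ref{prop:adjacent} do not change $h(\bbB)$. So we may assume that $l\geq2$ and $\Hom(B_1,B_2)\neq0$.

Take $\calW$, $O_1$ and $O_2$ as in Lemma~\ref{lem:ranktwo}. Let $\bbB'$ be the helix obtained by replacing $(B_1,B_2)$ with $(O_2,O_1)$, shifted into $\calA$ if necessary. If all members of $\bbB'$ were reachable, then so would be all members of $\bbB$, by Lemma~\ref{lem:ranktwo}(2). Hence $\bbB'$ is regular, by Corollary~\ref{cor:transjective}.

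It follows that all objects of $\calW$ are regular $H$-modules. Each $\bar g$ sends short exact sequences of regular modules to short exact sequences. A non-simple indecomposable object $Y$ of $\calW$ has composition factors in both $O_1$ and $O_2$. Therefore
\begin{equation}\label{eq:height}
h(Y)\geq h(O_1)+h(O_2).
\end{equation}
Since $\Hom(B_1,B_2)\neq0$, at least one of $B_1$ and $B_2$ consists of non-simple objects of $\calW$. Thus, $h(\bbB')<h(\bbB)$, and so $E$ is not a member of $\bbB'$.

Consequently, some $\varphi^mE$ lies in $B_1\cup B_2$ and is not simple in $\calW$. By \eqref{eq:height}, we have $h(O_1),h(O_2)<h(E)$. The objects of $O_1\cup O_2$ are members of $\bbB'$, so they are reachable by the choice of $E$. Then $E$ is reachable by Lemma~\ref{lem:ranktwo}(2), a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:connected}]
By Lemma~\ref{lem:helix} and Proposition~\ref{prop:descent}, every vertex of $\EG(\calD,G)$ contains a reachable object. By Remark~\ref{rem:reachable}(2), we have $\EG(\calD,G)=\calK$.
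\end{proof}

\subsection{From orbit categories}

Let $F$ be a triangle autoequivalence of $\calD$. By a \emph{triangulated orbit category}, we mean the category $\calT=\calD/F$ with a triangulated structure for which the projection $\pi\colon\calD\to\calT$ is a triangle functor; see \cite{Kel05}. We assume that $\calT$ is Hom-finite. Then $\calT$ is Krull--Schmidt, its indecomposable objects correspond to the $F$-orbits in $\ind\calD$, and its Serre functor is induced by that of $\calD$.

Let $M=X\oplus U$ be a basic cluster tilting object of $\calT$, where $X$ is the direct sum of one $\Phi$-orbit of indecomposable objects. Take a triangle
\begin{equation}\label{eq:exchange}
X\to U_0\to X'\to X[1]
\end{equation}
whose first morphism is a minimal left $(\add U)$-approximation. By Fact~\ref{fact:IY}, $M':=X'\oplus U$ is a basic cluster tilting object with as many indecomposable summands as $M$. We say that $M$ and $M'$ are \emph{mutations} of each other.

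\begin{theorem}\label{thm:orbit}
Assume that all blocks of $H$ are representation-infinite. Let $\calT=\Db(\md H)/F$ be a Hom-finite triangulated orbit category which has a cluster tilting object.
\begin{enumerate}
\item Any two basic cluster tilting objects of $\calT$ are connected by a finite sequence of mutations. In particular, they have the same number of indecomposable summands.
\item Every $\Phi$-stable basic rigid object $U$ is a direct summand of a basic cluster tilting object. Any two such completions are connected by mutations which keep $U$.
\end{enumerate}
The same statements hold for every hereditary algebra $H$ when $F=\Phi$.
\end{theorem}
\begin{proof}
The category $\calT$ is a product of orbit categories of blocks of $\calD$ by powers of $F$. So we may assume that $H$ is connected.

We first construct a symmetry. If $F=\Phi$, we take the infinite cyclic group generated by $\zeta$. Otherwise, $H$ is representation-infinite. Let $G:=\bbZ^2$ act through $F$ and $\Phi$, let $\zeta$ be the second generator, and put $\delta:=\deg$. For a cluster tilting object $M$ of $\calT$, the subcategory $\calU:=\pi^{-1}(\add M)$ is a $G$-stable cluster tilting subcategory of $\calD$. The group $K$ permutes the finite set $\calU_0\cup\dots\cup\calU_{d-1}$, which gives a basis of $K_0(\calD)$ by Corollary~\ref{cor:levels}. So a subgroup of finite index in $K$ acts trivially on $K_0(\calD)$. It preserves $\calA$, and hence it fixes every exceptional object by Fact~\ref{fact:hereditary}(2). Thus, $G$ is a symmetry.

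Since $\calT$ is Hom-finite, $F$ has no finite orbit on $\ind\calD$. Hence $\delta(F)\neq0$, and the subgroup generated by $F$ and $K$ has finite index in $G$. It follows that every $G$-orbit of exceptional objects is a finite union of $F$-orbits. By Proposition~\ref{prop:reduction}, $M\mapsto\pi^{-1}(\add M)$ is therefore a bijection from the basic cluster tilting objects of $\calT$ to the vertices of $\EG(\calD,G)$. It is compatible with mutations, because $\pi$ sends left $\pi^{-1}(\add U)$-approximations to left $(\add U)$-approximations. Now (1) follows from Theorem~\ref{thm:connected}.

For (2), put $\calX:=\pi^{-1}(\add U)$. This is a $G$-stable rigid subcategory. By Proposition~\ref{prop:reduction}, we can apply Theorem~\ref{thm:connected} to $\calD_\calX$.
\end{proof}

Let $\scrT$ be the connective cover of a pretriangulated DG-enhancement of $\calT$. This is a stable DG-category, as in \cite{Moc}. We put $\Gamma_M:=\End_\scrT(M)$. The following lemma is a DG-version of the usual relation between mutation and tilting.

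\begin{lemma}\label{lem:derived}
If $M$ and $M'$ are mutations of each other, then $\Gamma_M$ and $\Gamma_{M'}$ are derived equivalent.
\end{lemma}
\begin{proof}
We work in the derived category of $\scrT$ and write $Y^\wedge:=\scrT(-,Y)$. The triangle \eqref{eq:exchange} gives a morphism $p\colon P:=\Cone(X^\wedge\to U_0^\wedge)\to X'^\wedge$. By the long exact sequences of cohomology, $p$ is a quasi-isomorphism at $Y$ whenever $\Hom_\calT(Y,U_0)\to\Hom_\calT(Y,X')$ is surjective. This holds for $Y=M$, since $M$ is rigid. Dually, $\scrT(X',Y)\to\RHom(P,Y^\wedge)$ is a quasi-isomorphism whenever $\Hom_\calT(U_0,Y)\to\Hom_\calT(X,Y)$ is surjective. This holds for $Y=M'$.

Put $L:=P\oplus U^\wedge$ and $q:=p\oplus\mathrm{id}\colon L\to M'^\wedge$. We have $\thick L=\thick M^\wedge\simeq\per\Gamma_M$. Hence both morphisms
$$\RHom(L,L)\xrightarrow{q\circ-}\RHom(L,M'^\wedge)\xleftarrow{-\circ q}\RHom(M'^\wedge,M'^\wedge)=\Gamma_{M'}$$
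are quasi-isomorphisms. Their homotopy fibre product is the DG-endomorphism algebra of the morphism $q$, and it maps quasi-isomorphically to both outer DG-algebras. Thus, $\Gamma_{M'}$ is quasi-isomorphic to the DG-endomorphism algebra of a generator of $\per\Gamma_M$.
\end{proof}

\begin{fact}[{\cite[Theorem~1.1]{HX}}]\label{fact:HX}
Let $X\xrightarrow{u}V_0\xrightarrow{v}X'$ be a kernel-cokernel pair in an additive category. If $u$ is a left $(\add V)$-approximation and $v$ is a right $(\add V)$-approximation, then $\End(X\oplus V)$ and $\End(X'\oplus V)$ are derived equivalent.
\end{fact}

\begin{cor}\label{cor:derived}
Let $\calT$ be as in Theorem~\ref{thm:orbit}.
\begin{enumerate}
\item For every DG-enhancement of $\calT$ and all cluster tilting objects $M,N\in\calT$, the DG-algebras $\Gamma_M$ and $\Gamma_N$ are derived equivalent.
\item Let $\calE$ be a Krull--Schmidt Frobenius category whose stable category is triangle equivalent to $\calT$. Then the endomorphism rings of any two cluster tilting objects of $\calE$ are derived equivalent.
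\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) follows from Theorem~\ref{thm:orbit} and Lemma~\ref{lem:derived}.

For (2), we may assume that $\calE$ has a cluster tilting object. Then its projective objects have an additive generator $P$. Up to multiplicities, the cluster tilting objects of $\calE$ are the objects $P\oplus M$, where $M$ is cluster tilting in $\calT$. The triangle \eqref{eq:exchange} comes from a conflation $X\to V_0\to X'$ with $V_0\in\add V$, where $V:=U\oplus P$. Since $\Ext^1_\calE(X',V)=0=\Ext^1_\calE(V,X)$, Fact~\ref{fact:HX} applies to each mutation.
\end{proof}

\begin{cor}\label{cor:nccr}
Let $R$ be a complete Gorenstein local $k$-algebra with an isolated singularity. Assume that $\underline{\mathrm{CM}}\,R$ is triangle equivalent to a category as in Theorem~\ref{thm:orbit}. Then the endomorphism rings of all $(d+1)$-cluster tilting objects of $\mathrm{CM}\,R$ are derived equivalent. If $\dim R=d+2$, then all non-commutative crepant resolutions $\End_R(M)$ with $M\in\mathrm{CM}\,R$ and $R\in\add M$ are derived equivalent.
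\end{cor}
\begin{proof}
The first assertion is Corollary~\ref{cor:derived}(2). If $\dim R=d+2$, then the modules $M$ in the second assertion are exactly the $(d+1)$-cluster tilting modules, by \cite[Theorem~5.2.1]{Iya}.
\end{proof}

\subsection{From graded quivers}

Let $Q$ be a finite graded quiver whose arrows have degrees in $[-d,0]$. Loops and oriented cycles are allowed. Its double $\overline Q$ is obtained by adding an arrow $\alpha^*\colon j\to i$ of degree $-d-|\alpha|$ for each arrow $\alpha\colon i\to j$.

The \emph{derived $(d+2)$-preprojective algebra} $\Pi$ is the graded path algebra of $\overline Q$ with an additional loop $t_i$ of degree $-d-1$ at each vertex. Its differential vanishes on $\overline Q$ and sends $\sum_it_i$ to the sum of the graded commutators $[\alpha,\alpha^*]$. It is the $(d+2)$-Calabi--Yau completion of $kQ$ \cite{Kel11}. We assume that $H^0(\Pi)$ is finite-dimensional, that is, the arrows of degree $0$ in $\overline Q$ form no oriented cycle. We put $\calC(\Pi):=\per\Pi/\pvd\Pi$.

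\begin{fact}[{\cite{Ami,Guo}}]\label{fact:guo}
The category $\calC(\Pi)$ is Hom-finite and $(d+1)$-Calabi--Yau, and $\Pi$ is a cluster tilting object in it. The quotient functor is fully faithful on $\add\Pi*\add\Pi[1]*\dots*\add\Pi[d]$.
\end{fact}

\begin{fact}[{\cite[Theorem~1.2]{Han22}}]\label{fact:hanihara}
Let $\calT$ be an algebraic $(d+1)$-Calabi--Yau triangulated category with a cluster tilting object $M$. Assume that
$$H:=\End_\calT(M\oplus M[-1]\oplus\dots\oplus M[-d+1])$$
is hereditary, that all its blocks are representation-infinite, and that $H/\operatorname{rad}H$ is separable. Then $\calT$ is triangle equivalent to $\Db(\md H)/\tau^{-1/d}[1]$ for a $d$-th root $\tau^{-1/d}$ of $\tau^{-1}$.
\end{fact}

\begin{theorem}\label{thm:quiver}
Every basic cluster tilting object of $\calC(\Pi)$ is obtained from $\Pi$ by mutations, and it is the image of a silting object of $\per\Pi$. Every rigid object of $\calC(\Pi)$ is a direct summand of a cluster tilting object.
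\end{theorem}
\begin{proof}
We may assume that $Q$ is connected. We show that $\calC(\Pi)$ is a category as in Theorem~\ref{thm:orbit}.

If the underlying graph of $Q$ is a Dynkin diagram, then $kQ$ is derived equivalent to an ungraded path algebra $H$. Calabi--Yau completions are invariant under derived equivalence \cite{Kel11}. Hence $\calC(\Pi)\simeq\Db(\md H)/\Phi$ by \cite{Guo}.

Otherwise, let $H$ be as in Fact~\ref{fact:hanihara} for $M=\Pi$. For $0\leq m<d$, the space $\Hom_{\calC(\Pi)}(\Pi,\Pi[-m])=H^{-m}(\Pi)$ has as a basis the paths of degree $-m$ in $\overline Q$. Therefore $H$ is the path algebra of the following quiver. Its vertex set is $Q_0\times\{0,\dots,d-1\}$. It has an arrow $(i,s)\to(j,s+m)$ for each arrow $i\to j$ of degree $-m$ in $\overline Q$ and each $s$ with $s+m<d$.

If $\alpha\colon i\to j$ has degree $-m$, then $\alpha$ and $\alpha^*$ together contribute one edge between $(i,s)$ and $(j,s+m\bmod d)$ for each $s$. Thus, the underlying graph of this quiver is a $d$-fold covering of that of $Q$. Each of its components either contains a cycle or is isomorphic to the underlying graph of $Q$. So no component is a Dynkin diagram, and Fact~\ref{fact:hanihara} applies.

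Since $\calC(\Pi)$ is $(d+1)$-Calabi--Yau, all its objects are $\Phi$-stable. Theorem~\ref{thm:orbit} now gives the assertions on mutations and on rigid objects. Finally, Hanihara and Iyama proved that the images of silting objects form a union of connected components of the exchange graph \cite{HI}. This union contains $\Pi$, so it is the whole graph.
\end{proof}

\subsection{Examples}

\begin{example}
Let $d\geq2$, and let $Q$ have one vertex and any finite number of loops of degrees in $[-d+1,-1]$. Then $\Pi$ is indecomposable, and its mutations are $\Pi[\pm1]$. By Theorem~\ref{thm:quiver}, the $(d+1)$-rigid objects of $\calC(\Pi)$ are exactly the objects $\Pi[i]^{\oplus r}$ with $i\in\bbZ$ and $r\geq0$.
\end{example}

\begin{example}
Consider the completed Segre products
$$R_4:=k[[x,y,z]]\,\#\,k[[u,v]],\qquad R_5:=k[[x,y,z]]\,\#\,k[[x',y',z']],$$
where $\deg v=2$ and all the other variables have degree $1$. They are Gorenstein isolated singularities of dimension $4$ and $5$. By \cite{Han23}, their singularity categories are of the form $\Db(\md H)/\tau^{-1/d}[1]$ with $d=2$ and $d=3$, where $H$ is a wild hereditary algebra with $4$ and $6$ simple modules, respectively. Hence all their basic cluster tilting modules are obtained by mutations from those constructed in \cite{Han23}. By Corollary~\ref{cor:nccr}, the resulting non-commutative crepant resolutions of each ring are derived equivalent.
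\end{example}

\end{document}
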